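\documentclass[authoryear]{elsarticle}
\usepackage{geometry,amsmath,amssymb,amsthm,natbib}
\usepackage[toc,page]{appendix}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{definition}{\bf Definition}
\newtheorem{conjecture}{\bf Conjecture}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{frontmatter}
\title{Superlinear Borsuk Numbers of Two-Distance Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Larman asked whether every two-distance set in $\bR^r$ can be split into $r+1$ parts of smaller diameter. Bondarenko answered this with sets that need about $1.76r$ parts. We prove that no linear number of parts suffices. For every large $r$ we construct an equiangular set of $\Omega(r^{8/7})$ unit vectors in $\bR^r$ in which every subset of smaller diameter has $O(\log^3 r)$ elements. Such a set needs
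\[
\Omega\left(\frac{r^{8/7}}{\log^3 r}\right)
\]
parts. The main step studies sets resembling the pillars of Lemmens--Seidel and King--Tang in a large family of orthonormal bases, and produces mutually unbiased bases with no large positive clique. A pillar decomposition shows that a linear number of parts does suffice when the ratio of the two distances is bounded away from $1$.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{introduction}

The subject of this paper is Borsuk's partition problem for sets with only two distances.

\bigskip
\noindent
{\bf Problem Statement.} How many parts may be needed to split a two-distance set in $\bR^r$ into parts of smaller diameter?

\bigskip
\noindent
We first fix the terminology.

\begin{definition}
A finite set $X\subset\bR^r$ is a {\em two-distance set} if exactly two distances occur between distinct points of $X$. Its {\em Borsuk number} $b(X)$ is the least number of parts in a partition of $X$ into sets of smaller diameter. The maximum of $b(X)$ over all two-distance sets in $\bR^r$ is denoted by $b_2(r)$.
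\end{definition}

A set of unit vectors is {\em equiangular} with angle $\alpha\in(0,1)$ if the inner products of distinct vectors are $\pm\alpha$. A subset is a {\em positive clique} if all these inner products are $\alpha$, and a {\em negative clique} if all are $-\alpha$. When both signs occur, an equiangular set is a two-distance set, and its subsets of smaller diameter are exactly its positive cliques.

The most basic question about the growth of $b_2$ is the one we settle.

\bigskip
\noindent
{\bf Problem Statement$\mathbf{'}$.} Is there a constant $C$ such that $b_2(r)\leq Cr$ for all $r$?

\bigskip
\noindent
{\bf Motivation.}
\citet{Bor33} asked whether $r+1$ parts suffice for every bounded set in $\bR^r$. \citet{KK93} showed that $1.2^{\sqrt r}$ parts may be needed for large $r$, using sets whose number of distances grows with $r$. In the 1970s Larman had asked Borsuk's question for two-distance sets; see \citep{Bon14,Kal15}. \citet{Bon14} found counterexamples in the strongly regular graphs of the groups $G_2(4)$ and $Fi_{23}$, and \citet{JB14} lowered the dimension to $64$. Table~\ref{known} lists these bounds.

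\begin{table}[h]
\caption{Lower bounds on $b_2(r)$ from \citep{Bon14,JB14}}\label{known}
\begin{center}
\begin{tabular}{c||ccccc}
$r$ & $64$ & $65$ & $782$ & $66n$ & $783n$\\
\hline
$b_2(r)\geq$ & $71$ & $84$ & $1377$ & $84n$ & $1377n$
\end{tabular}
\end{center}
\end{table}

\noindent
The last two columns come from combining copies of one example. In the other direction, a two-distance set has at most $\binom{r+2}{2}$ points \citep{Blo84}; see \citep{CY25,GKM25} for recent work on this cardinality. As far as we know, the best estimates for large $r$ have been
\begin{equation}\label{eq:known}
\frac{1377}{783}\,r-O(1)~\leq~ b_2(r)~=~O(r^2).
\end{equation}

Having many points does not by itself give a large Borsuk number. The edge midpoints of a regular simplex and the equiangular sets of \citet{dC00} have order $r^2$ points, yet each is a union of $O(r)$ sets of smaller diameter. We need a set with far more than $r$ points whose subsets of smaller diameter are all tiny.

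\bigskip
\noindent
{\bf Contributions.}
We answer Problem Statement$'$ in the negative. The proof consists of (C1) and (C2), and (C3) complements it.
\begin{itemize}
\item[(C1)] For infinitely many $D$ we find $\Omega(D^{1/5})$ mutually unbiased bases of $\bR^D$ in which only $O(\log D)$ vectors can have pairwise positive inner products, whatever signs they are given (Theorem~\ref{thm:mub}).
\item[(C2)] We convert such bases into an equiangular set that is a union of negative cliques and has only small positive cliques (Theorem~\ref{thm:transfer}). This gives $b_2(r)=\Omega(r^{8/7}/\log^3r)$ (Theorem~\ref{thm:main}).
\item[(C3)] We show that $b(X)\leq C_\varepsilon r$ if the larger distance of $X$ is at least $1+\varepsilon$ times the smaller one (Theorem~\ref{thm:ratio}). So the distance ratio tends to $1$ in every superlinear family.
\end{itemize}
We do not determine the exact order of $b_2(r)$, and we obtain nothing new in small dimensions.

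Our argument resembles the method of \citet{KT16}, which extends that of \citet{LS73}. They fix a clique as a base and sort the other vectors into pillars according to the signs of their inner products with it. They then bound each pillar by orthogonal projection. We borrow this terminology for positive cliques: a positive clique lies in the all-positive pillar over any of its subsets, apart from that subset itself. Two differences stand out. The base is grown adaptively, as in the container argument of \citet{KW82}. The projection is taken onto a centroid, and a sixth-moment inequality replaces semidefinite programming.

Several other ideas are borrowed. The bases defined by $\bZ_4$-valued quadratic forms are those of \citet{CCKS97}. Our moment inequality is a variant of the moment formulas for stabilizer states \citep{GNW21}. Counting cliques in a pseudorandom graph and then sampling at random follows \citet{AR05} and \citet{MV24}. The construction in (C2) combines the Steiner construction of \citet{GS70} and \citet{FMT12} with de Caen's device of adding private coordinates to unbiased bases. The use of large cliques in (C3) goes back to \citet{Hof73}.

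\bigskip
\noindent
{\bf Organization.}
Section~\ref{review} collects the known facts that we use. Section~\ref{pd} develops the pillar decomposition and proves (C1). Section~\ref{construction} builds the equiangular sets, and Section~\ref{ratio} proves (C3). The main theorem and a conjecture are in Section~\ref{main}. Three technical lemmas are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\section{Review of unbiased bases and sign matrices}\label{review}

\begin{definition}
Orthonormal bases $U_1,\ldots,U_m$ of $\bR^D$ are {\em mutually unbiased} if any two vectors from different bases have inner product $\pm1/\sqrt D$. We write $\omega(U_1,\ldots,U_m)$ for the largest number of vectors in $\bigcup_j(U_j\cup-U_j)$ with pairwise positive inner products.
\end{definition}

\noindent
Vectors with pairwise positive inner products necessarily come from different bases.

Let $q=2^e$, where $e$ is odd and sufficiently large, and put
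\[
V=\bF_q^5,\qquad t=|V|=q^5.
\]
Let $\Tr:\bF_q\to\bF_2$ be the trace, let $\psi(\lambda)=(-1)^{\Tr\lambda}$, and let $\cS$ be the space of symmetric $5\times5$ matrices over $\bF_q$. Denote by $\cF$ the set of maps $F:V\to\bZ_4$ for which some $M_F\in\cS$ satisfies
\begin{equation}\label{eq:polar}
F(x+y)-F(x)-F(y)+F(0)~=~2\Tr(x^\top M_Fy)\qquad\text{for all }x,y\in V.
\end{equation}
The matrix $M_F$ is unique, $\cF$ is an additive group, and $F\mapsto M_F$ is a homomorphism. Put
\[
u_F=\big(\ii^{F(x)}\big)_{x\in V}\in\bC^V,\qquad \gamma(F)=\frac1{\sqrt t}\sum_{x\in V}\ii^{F(x)}.
\]
The Hermitian product of two such vectors is $\ip{u_F}{u_{F'}}=\sqrt t\,\gamma(F-F')$. Taking real parts of Hermitian products identifies $\bC^V$ with $\bR^{2t}$. The next lemma is standard \citep{CCKS97}, and we include its short proof.

\begin{lemma}\label{lm:z4}
\begin{itemize}
\item[{\em(1)}] For each $M\in\cS$, exactly $4t$ maps $F\in\cF$ have $M_F=M$. Their vectors $u_F/\sqrt t$ form a set $U_M\cup-U_M$, where $U_M$ is an orthonormal basis of $\bR^{2t}$.
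\item[{\em(2)}] If $M_F$ is nonsingular, then $\gamma(F)=(\pm1\pm\ii)/\sqrt2$. Hence $U_M$ and $U_{M'}$ are unbiased whenever $M-M'$ is nonsingular.
\end{itemize}
\end{lemma}
\begin{proof}
(1) In an $\bF_2$-basis of $V$, the form $\Tr(x^\top My)$ has a symmetric $(0,1)$-matrix $N$. If $\tilde x$ is an integer lift of $x$, then $\tilde x^\top N\tilde x$ modulo $4$ does not depend on the lift, and it satisfies (\ref{eq:polar}). The other solutions are obtained by adding a constant and a map $2\ell$, where $\ell:V\to\bF_2$ is linear. Different maps $\ell$ give orthogonal vectors of $\bC^V$, and the constant multiplies the vector by $\pm1$ or $\pm\ii$.

(2) By (\ref{eq:polar}),
\[
\Big|\sum_x\ii^{F(x)}\Big|^2=\sum_y\ii^{F(y)-F(0)}\sum_x\psi(x^\top M_Fy)=t.
\]
A Gaussian integer of norm $2^{5e}$ is a unit times $(1+\ii)^{5e}$. Since $5e$ is odd, it equals $\sqrt{t/2}\,(\pm1\pm\ii)$.
\end{proof}

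We quote three further results. The second follows by taking independent uniform signs above the diagonal.

\begin{theorem}[\citealp{Tur74}]\label{thm:turyn}
For every $j\geq0$ there is a Hadamard matrix of order $4(2^j+1)$.
\end{theorem}

\begin{theorem}[\citealp{Erd47,FK81}]\label{thm:seidel}
For every large $L$ there is a symmetric $L\times L$ matrix $S$, with zero diagonal and all other entries $\pm1$, such that all eigenvalues of $S$ have absolute value at most $\frac52\sqrt L$, and the graph of its $+1$ entries has no clique on more than $2\log_2L$ vertices.
\end{theorem}

\begin{theorem}[\citealp{LRS77}]\label{thm:lrs}
If a two-distance set in $\bR^r$ has more than $2r+3$ points, then its squared distances are in the ratio $(k-1):k$ for an integer $k\geq2$.
\end{theorem}

\section{Pillar decomposition}\label{pd}

\subsection{Pillars and cores}

Let $\nu:\cS\to\{0,1\}$ be the indicator function of the nonsingular matrices. The determinant is a nonzero polynomial of degree $5$ on $\cS$, so the Schwartz--Zippel lemma gives
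\begin{equation}\label{eq:singular}
\Pr_{M\in\cS}[\nu(M)=0]~\leq~5/q.
\end{equation}
For $F,F'\in\cF$ define
\[
\sigma(F,F')=\sqrt2\,\nu(M_F-M_{F'})\,\re\gamma(F-F').
\]
By Lemma~\ref{lm:z4}, this is the sign of the real inner product of $u_F$ and $u_{F'}$ when $M_F-M_{F'}$ is nonsingular, and it is $0$ otherwise. A subset of $\cF$ is a {\em positive clique} if $\sigma=1$ on all its pairs of distinct elements. The {\em density} of $A\subset\cF$ is $\mu(A)=|A|/|\cF|$. Our threshold for densities is
\[
\delta=192\,q\,t^{-3/2}=192\,q^{-13/2}.
\]

\begin{definition}\label{def:core}
The {\em pillar} over a {\em base} $P\subset\cF$ is
\[
\Pi(P)=\{F\in\cF\mid\sigma(F,F')=1\text{ for all }F'\in P\}.
\]
Its {\em core} is $C(P)=\Pi(P)$ if $\mu(\Pi(P))<\delta$, and otherwise
\[
C(P)=\Big\{F\in\Pi(P)~\Big|~|\Pi(P\cup\{F\})|>\tfrac34|\Pi(P)|\Big\}.
\]
\end{definition}

\noindent
To control positive cliques by cores, we have to answer two questions.
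\begin{itemize}
\item[]{\bf (Question 1).} How large can a core be?
\item[]{\bf (Question 2).} How large a base is needed for its core to contain the rest of a positive clique?
\end{itemize}
Theorems~\ref{thm:core} and~\ref{thm:base} give the answers. What matters is that $\delta$ is much smaller than $1/t$, so that a set of density $\delta$ misses almost all of the bases $U_M$ entirely.

\subsection{Projection onto a centroid}

We first show that few of the vectors $u_F$ have a long projection onto a given direction.

\begin{proposition}\label{pp:moment}
For every unit vector $f\in\bC^V$ we have $\bE_{F\in\cF}|\ip{u_F}{f}|^6\leq2(q+1)$.
\end{proposition}
\begin{proof}
Each triple $(x_1,x_2,x_3)\in V^3$ defines a character $F\mapsto\ii^{F(x_1)+F(x_2)+F(x_3)}$ of $\cF$. Put two triples in the same class if their characters agree. Expanding $\ip{u_F}{f}^3$ and using orthogonality of characters gives
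\[
\bE_F|\ip{u_F}{f}|^6=\sum_{\text{classes }T}\Big|\sum_{(x_1,x_2,x_3)\in T}f(x_1)f(x_2)f(x_3)\Big|^2.
\]
By the Cauchy--Schwarz inequality this is at most $\max_T|T|$. We show that $|T|\leq2(q+1)$.

The maps $F=2\ell$ with $\ell$ linear show that $x=x_1+x_2+x_3$ is constant on $T$. So each triple of $T$ has the form $(x+y,\,x+z,\,x+y+z)$. Setting both variables equal to $y$ in (\ref{eq:polar}) gives $2(F(y)-F(0))=2\Tr(y^\top M_Fy)$. Together with (\ref{eq:polar}), this yields
\[
F(x+y)+F(x+z)+F(x+y+z)=3F(x)+2\Tr\big(y^\top M_Fy+y^\top M_Fz+z^\top M_Fz\big).
\]
Take $M_F=\lambda ww^\top$, with $\lambda\in\bF_q$ and $w\in V$ arbitrary. We see that $T$ determines all values of the quadratic form
\[
(w^\top y)^2+(w^\top y)(w^\top z)+(w^\top z)^2=\big(w^\top(y+\zeta z)\big)\big(w^\top(y+\zeta^2z)\big)
\]
in $w$, and hence its coefficients. Here $\zeta\in\bF_{q^2}$ is a primitive cube root of unity. Since $e$ is odd, $\zeta\notin\bF_q$, and the two factors are conjugate over $\bF_q$.

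If the form is zero, then $y=z=0$. Otherwise, unique factorization determines $y+\zeta z$ up to conjugation and up to multiplication by one of the $q+1$ elements of norm $1$. The vector $y+\zeta z$ determines $(y,z)$, so $|T|\leq2(q+1)$.
\end{proof}

\begin{proposition}\label{pp:centroid}
For nonempty $A\subset\cF$, the centroid $h_A=\bE_{F\in A}\,u_F$ satisfies $\|h_A\|^6\leq3q/\mu(A)$.
\end{proposition}
\begin{proof}
We may assume $h_A\neq0$. With $f=h_A/\|h_A\|$, convexity and Proposition~\ref{pp:moment} give
\[
\|h_A\|^6=\big|\bE_{F\in A}\ip{u_F}{f}\big|^6\leq\bE_{F\in A}|\ip{u_F}{f}|^6\leq\frac{2(q+1)}{\mu(A)}\leq\frac{3q}{\mu(A)}.\qedhere
\]
\end{proof}

\subsection{The size of a core}

Centroids control averages of inner products. To pass to averages of $\sigma$, we must account for the pairs with $M_F-M_{F'}$ singular. We do this with the Fourier expansion
\[
\nu=\sum_\theta\widehat\nu(\theta)\,\theta
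\]
over the characters $\theta$ of the additive group $\cS$. The following estimate is proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lm:fourier}
Every nontrivial character $\theta$ of $\cS$ satisfies $|\widehat\nu(\theta)|\leq\sqrt5\,q^{-4}$.
\end{lemma}

\begin{proposition}\label{pp:mixing}
If $A,B\subset\cF$ both have density at least $\delta$, then $\bE_{F\in A,\,F'\in B}\,\sigma(F,F')<1/2$.
\end{proposition}
\begin{proof}
For $x\in V$ and a character $\theta$ of $\cS$, let $\xi_{x,\theta}(F)=\ii^{F(x)}\theta(M_F)$. These characters of $\cF$ are pairwise distinct. Indeed, the values at the maps $2\ell$ determine $x$, and then $\theta$ is determined because $F\mapsto M_F$ is onto.

Write $\widehat A(\xi)=\bE_{F\in A}\,\xi(F)$, and similarly for $B$. Parseval's identity says that $\sum_\xi|\widehat A(\xi)|^2=1/\mu(A)$. The average of $\sigma$ equals $\sqrt2\re\Sigma$, where
\[
\Sigma=\frac1{\sqrt t}\sum_\theta\widehat\nu(\theta)\sum_{x\in V}\widehat A(\xi_{x,\theta})\,\overline{\widehat B(\xi_{x,\theta})}.
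\]
For the trivial character $\theta$, the coefficient $\widehat\nu(\theta)$ lies in $[0,1]$ and the inner sum is $\ip{h_A}{h_B}$. By Proposition~\ref{pp:centroid}, this term of $\Sigma$ has modulus at most
\[
t^{-1/2}(3q/\delta)^{1/3}=1/4.
\]
By Lemma~\ref{lm:fourier}, Cauchy--Schwarz and Parseval, the other terms together have modulus at most
\[
t^{-1/2}\cdot\sqrt5\,q^{-4}/\delta=\sqrt5/192.
\]
Finally, $\sqrt2\,(1/4+\sqrt5/192)<1/2$.
\end{proof}

\begin{theorem}\label{thm:core}
Every base $P\subset\cF$ satisfies $\mu(C(P))<\delta$.
\end{theorem}
\begin{proof}
Suppose not. Then $A=C(P)$ and $B=\Pi(P)$ both have density at least $\delta$. By Definition~\ref{def:core}, each $F\in A$ has $\sigma(F,F')=1$ for more than three quarters of all $F'\in B$. So the average of $\sigma$ over $A\times B$ exceeds $1/2$, contrary to Proposition~\ref{pp:mixing}.
\end{proof}

For the rest of this section let $K=\lfloor\log_{4/3}(1/\delta)\rfloor+1$, so that $K=O(\log q)$.

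\begin{theorem}\label{thm:base}
Every positive clique $A\subset\cF$ contains a base $P$ with $|P|\leq K$ and $A\subset P\cup C(P)$.
\end{theorem}
\begin{proof}
Start with $P=\emptyset$. As long as some $F\in A$ lies outside $P\cup C(P)$, add it to $P$. Such an $F$ lies in $\Pi(P)\setminus C(P)$, because $A$ is a positive clique. Hence $\mu(\Pi(P))\geq\delta$ before the step, and the step multiplies this density by at most $3/4$. Since $(3/4)^K<\delta$, there are at most $K$ steps.
\end{proof}

\subsection{Unbiased bases with small positive cliques}

\begin{theorem}\label{thm:mub}
Let $q$ be a sufficiently large odd power of $2$, and let $m=q/32$. Then $\bR^{2q^5}$ has mutually unbiased bases $U_1,\ldots,U_m$ with $\omega(U_1,\ldots,U_m)=O(\log q)$.
\end{theorem}
\begin{proof}
Choose $M_1,\ldots,M_{2m}\in\cS$ independently and uniformly. Say that a matrix $M$ {\em meets} a set $C\subset\cF$ if $M=M_F$ for some $F\in C$.

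Fix a base $P$. We have $|\cF|=4t|\cS|=4q^{20}$. So by Theorem~\ref{thm:core}, each $M_j$ meets $C(P)$ with probability at most $4t\delta=768q^{-3/2}$. The probability that this happens for at least $66K$ indices $j$ is at most
\[
\big(2m\cdot768q^{-3/2}\big)^{66K}=\big(48q^{-1/2}\big)^{66K}\leq q^{-22K}.
\]
There are at most $(|\cF|+1)^K\leq q^{21K}$ bases with $|P|\leq K$. Thus, with probability at least $1-q^{-K}$, the core of every such base is met for fewer than $66K$ indices.

By (\ref{eq:singular}), the expected number of pairs $j<j'$ with $M_j-M_{j'}$ singular is at most $10m^2/q<m/3$. So with probability at least $2/3$ there are at most $m$ such pairs.

Fix an outcome with both properties. Delete one index from each singular pair, and keep $m$ of the remaining matrices. Their bases $U_M$ are mutually unbiased by Lemma~\ref{lm:z4}.

Now take signed vectors from these bases with pairwise positive inner products. They correspond to a positive clique $A\subset\cF$ whose matrices $M_F$ are distinct members of our list. Choose $P$ by Theorem~\ref{thm:base}. Then $|A|\leq|P|+|A\cap C(P)|<67K$.
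\end{proof}

\section{Equiangular sets from unbiased bases}\label{construction}

A union of unbiased bases is not equiangular, because vectors in the same basis are orthogonal. De Caen gives each basis one private coordinate, which turns the whole basis into a positive clique. We instead replace the zero inner products by the entries of the matrix in Theorem~\ref{thm:seidel}. This costs one private coordinate for each basis vector. To make that affordable, we let a whole negative clique share the same private component.

\begin{theorem}\label{thm:transfer}
Let $m\geq4$ be a power of $2$, and let $D$ be sufficiently large. Suppose $U_1,\ldots,U_m$ are mutually unbiased bases of $\bR^D$, and put $\omega=\omega(U_1,\ldots,U_m)$. Then there is an equiangular set $X$ in dimension at most $4m^2D$, with both signs occurring, such that
\[
|X|=m^2(m+4)\lfloor D/8\rfloor
\]
and every positive clique of $X$ has $O(\omega\log^2(mD))$ elements.
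\end{theorem}

Put $c=\sqrt D$ and $L=\lfloor D/8\rfloor$. We prepare the following objects.
\begin{itemize}
\item Take $L$ vectors from each $U_j$ and multiply them by $\sqrt c$. Call them $v_{j,1},\ldots,v_{j,L}$. They are orthogonal and have squared norm $c$, and $\ip{v_{j,g}}{v_{j',g'}}=\pm1$ for $j\neq j'$.
\item Take the $L\times L$ matrix $S$ of Theorem~\ref{thm:seidel}. Since $\frac52\sqrt L\leq c-1$, the matrix $(c-1)I+S$ is positive semidefinite. Let $z_1,\ldots,z_L\in\bR^L$ have it as their Gramian matrix.
\item Take the affine plane $\bF_m^2$. Its {\em blocks} are its $m^2+m$ lines, together with two copies of $\{p\}$ for each point $p$. Each point lies in $m+3$ blocks, and two distinct points lie in exactly one common block. In each block $B$, give the points distinct labels $j(p,B)\in\{1,\ldots,m\}$.
\item Take a Hadamard matrix of order $m+4$, which exists by Theorem~\ref{thm:turyn}. Make its first column all ones and delete that column. The rows $h_1,\ldots,h_{m+4}\in\{\pm1\}^{m+3}$ have pairwise inner product $-1$. For each point $p$, index their coordinates by the blocks through $p$, and write the entries as $h_i(p,B)$.
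\item Choose a sign $\epsilon(p,B)=\pm1$ for each incidence $p\in B$.
\end{itemize}
Form the orthogonal direct sum of a copy $E_B$ of $\bR^D$ for each block and a copy $E_p$ of $\bR^L$ for each point. Its dimension is
\[
(3m^2+m)D+m^2L\leq4m^2D.
\]
For a point $p$, for $1\leq g\leq L$ and for $1\leq i\leq m+4$, let $x(p,g,i)$ be the vector with components
\[
\epsilon(p,B)\,h_i(p,B)\,v_{j(p,B),g}\quad\text{in }E_B\text{ for each }B\ni p,\qquad z_g\quad\text{in }E_p,
\]
and zero elsewhere. We say that it lies {\em over} $p$. Let $X$ consist of these vectors, normalized to length $1$.

\begin{lemma}\label{lm:equi}
For every choice of the signs $\epsilon(p,B)$, the set $X$ has $m^2(m+4)L$ elements and is equiangular with angle $1/((m+4)c-1)$. Both signs occur.
\end{lemma}
\begin{proof}
Each $x(p,g,i)$ has squared norm $(m+3)c+(c-1)$. For two different triples there are three cases.
\begin{itemize}
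\item[]{\bf (Case 1).} If $p=p'$, $g=g'$ and $i\neq i'$, the inner product is $c\ip{h_i}{h_{i'}}+(c-1)=-1$.
\item[]{\bf (Case 2).} If $p=p'$ and $g\neq g'$, every block contributes $0$. The inner product is $S_{gg'}=\pm1$.
\item[]{\bf (Case 3).} If $p\neq p'$, only the line through $p$ and $p'$ contributes. The two points have different labels on it, so the inner product is $\pm1$.
\end{itemize}
Case 1 gives a negative inner product. Case 2 gives a positive one, since the eigenvalue bound prevents all off-diagonal entries of $S$ from being $-1$.
\end{proof}

\begin{lemma}\label{lm:clique}
Let $w=\lfloor\omega\log_2|X|\rfloor+2$. The signs $\epsilon(p,B)$ can be chosen so that no $w$ vectors over distinct points form a positive clique.
\end{lemma}
\begin{proof}
Choose the signs independently and uniformly. Fix $w$ triples $(p,g,i)$ with distinct points $p$. For each line $B$ containing at least one of these points, let $n_B$ be the number that it contains.

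By Case 3, the inner products among the $n_B$ vectors over $B$ are those of their components in $E_B$. These components are signed multiples of vectors from different bases $U_j$. So if some $n_B$ exceeds $\omega$, our vectors never form a positive clique.

Assume now that $n_B\leq\omega$ for all $B$. Each pair of points lies on exactly one line, so
\[
\sum_B(n_B-1)~\geq~\frac1\omega\sum_Bn_B(n_B-1)~=~\frac{w(w-1)}{\omega}.
\]
On a line $B$, once one of the $n_B$ signs $\epsilon(p,B)$ is known, positivity forces the other $n_B-1$. Different lines use different signs. Hence our vectors form a positive clique with probability at most $2^{-w(w-1)/\omega}<|X|^{-w}$. There are at most $|X|^w$ choices of triples, and the union bound finishes the proof.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:transfer}.}
Choose the signs by Lemma~\ref{lm:clique}. In view of Lemma~\ref{lm:equi}, it remains to bound a positive clique. It lies over fewer than $w$ points. By Cases 1 and 2, its vectors over one point have distinct indices $g$, and $S_{gg'}=1$ for any two of them. So there are at most $2\log_2L$ vectors over each point. The total is less than $2w\log_2L=O(\omega\log^2(mD))$. $\Box$

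\section{Linear bound for a fixed distance ratio}\label{ratio}

The ratio of the two distances in Lemma~\ref{lm:equi} tends to $1$. We now show that this cannot be avoided.

Let $X$ have squared distances $2k-2$ and $2k$, where $k\geq2$ is an integer. Call two points {\em near} or {\em far} accordingly. A {\em near $K$-base} is a set of $K$ pairwise near points of $X$, and a {\em far $K$-base} is defined in the same way. A point of $X$ outside a base $P$ is {\em detached} from $P$ if it is near to at most $4k^2$ points of $P$. Otherwise it is {\em attached} to $P$. Both lemmas below are proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lm:pillars}
Let $K$ be sufficiently large in terms of $k$, and let $P$ be a $K$-base.
\begin{itemize}
\item[{\em(1)}] If $P$ is near, then each attached point is far from at most $(k-1)^2$ attached points.
\item[{\em(2)}] If $P$ is far, then at most $k-1$ points are attached. Moreover, no detached point is near to $k^2+1$ pairwise far detached points.
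\end{itemize}
\end{lemma}

\begin{lemma}\label{lm:cover}
If $Y\subset X$ contains no $K_0$ pairwise far points, then $Y$ is a union of at most $C(k,K_0)$ sets of pairwise near points. The constant does not depend on the dimension.
\end{lemma}

\begin{theorem}\label{thm:ratio}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If the larger distance of a two-distance set $X\subset\bR^r$ is at least $1+\varepsilon$ times the smaller one, then $b(X)\leq C_\varepsilon r$.
\end{theorem}
\begin{proof}
We may assume $|X|>2r+3$. By Theorem~\ref{thm:lrs}, after scaling we are in the situation above, with $k\leq1+1/\varepsilon$. Fix $K$ as in Lemma~\ref{lm:pillars}. If $X$ has no far $K$-base, apply Lemma~\ref{lm:cover} to $X$.

Otherwise, let $X_1$ be the set of points detached from a far $K$-base. By Lemma~\ref{lm:pillars}~(2), fewer than $K+k$ points lie outside $X_1$. Take a maximal set $W\subset X_1$ of pairwise far points. It is a regular simplex, so $|W|\leq r+1$. Every point of $X_1\setminus W$ is near to some $x\in W$.

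By Lemmas~\ref{lm:pillars}~(2) and~\ref{lm:cover}, the points of $X_1$ near to a given $x\in W$ split into at most $C(k,k^2+1)$ parts of smaller diameter. Therefore
\[
b(X)\leq K+k+(r+1)\big(1+C(k,k^2+1)\big).\qedhere
\]
\end{proof}

\section{Main Result and Conjecture}\label{main}

Sections~\ref{pd} and~\ref{construction} together improve the lower bound in (\ref{eq:known}) by a power of $r$.

\begin{theorem}\label{thm:main}
There are absolute constants $c_1,c_2>0$ such that, for every sufficiently large $r$, the space $\bR^r$ contains an equiangular two-distance set $X$ with $|X|\geq c_1r^{8/7}$ in which every subset of smaller diameter has at most $c_2\log^3r$ points. In particular,
\[
b_2(r)~\geq~\frac{c_1}{c_2}\cdot\frac{r^{8/7}}{\log^3r}.
\]
\end{theorem}
\begin{proof}
Let $q$ be the largest odd power of $2$ with $q^7\leq r$. Then $q>r^{1/7}/4$. Theorem~\ref{thm:mub} gives $m=q/32$ mutually unbiased bases of $\bR^D$, where $D=2q^5$, with $\omega=O(\log q)$.

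Apply Theorem~\ref{thm:transfer}. The dimension is at most $4m^2D=q^7/128\leq r$, and $|X|\geq m^3D/8=2^{-17}q^8$. Every subset of smaller diameter is a positive clique, so it has $O(\log^3q)$ points.
\end{proof}

The true order of $b_2(r)$ remains open between this bound and $O(r^2)$. If $\bR^D$ had $D^{1-o(1)}$ mutually unbiased bases with $\omega=D^{o(1)}$ for every power $D$ of $4$, then Theorem~\ref{thm:transfer} would give the exponent $4/3$. We expect such bases to exist but cannot prove it.

\begin{conjecture}
As $r\to\infty$, we have $b_2(r)\geq r^{4/3-o(1)}$.
\end{conjecture}

\begin{appendices}

\section{Proof of Lemma~\ref{lm:fourier}}\label{app:A}

The characters of $\cS$ correspond to the quadratic forms $\Lambda(w)=\sum_{i\leq j}\lambda_{ij}w_iw_j$ on $V$, by
\[
\theta_\Lambda(M)=\psi\Big(\sum_{i\leq j}\lambda_{ij}M_{ij}\Big).
\]
For $M=ww^\top$ the inner sum is $\Lambda(w)$, and these matrices span $\cS$. Hence $\theta_\Lambda(gMg^\top)=\theta_{\Lambda\circ g}(M)$ for every $g\in GL(V)$. Since $\nu(gMg^\top)=\nu(M)$, the coefficient $\widehat\nu(\theta_\Lambda)$ depends only on the $GL(V)$-orbit of $\Lambda$. Let $\Lambda\neq0$.

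\medskip
\noindent
{\bf (Case 1).} Some $\lambda_{ij}$ with $i<j$ is nonzero. Then the alternating form $\Lambda(w+w')-\Lambda(w)-\Lambda(w')$ has rank $2$ or $4$. The alternating forms of a given rank make up one orbit. There are $(q^5-1)(q^2+1)$ of rank $2$, and $q^{10}-1-(q^5-1)(q^2+1)$ of rank $4$. Both numbers are at least $q^7$, so the orbit of $\Lambda$ has at least $q^7$ elements.

By Parseval's identity, the sum of $|\widehat\nu(\theta)|^2$ over all nontrivial $\theta$ is the variance of $\nu$. By (\ref{eq:singular}) this variance is at most $5/q$. Thus $q^7|\widehat\nu(\theta_\Lambda)|^2\leq5/q$, as required.

\medskip
\noindent
{\bf (Case 2).} All $\lambda_{ij}$ with $i<j$ vanish. Then $\Lambda$ is the square of a nonzero linear form, and we may assume $\theta_\Lambda(M)=\psi(M_{11})$.

Let $\pi_n$ be the probability that a uniform symmetric $n\times n$ matrix $M$ over $\bF_q$ is nonsingular. Let $n\geq2$ and condition on the value of $M_{11}$.
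\begin{itemize}
\item If $M_{11}\neq0$, its Schur complement is uniform. So $M$ is nonsingular with probability $\pi_{n-1}$.
\item If $M_{11}=0$, then $M$ can be nonsingular only if some $M_{1j}$ is nonzero. For the first such $j$, the principal submatrix on $\{1,j\}$ is nonsingular and has a uniform Schur complement. So $M$ is nonsingular with probability $(1-q^{1-n})\pi_{n-2}$.
\end{itemize}
Therefore
\[
\pi_n=(1-q^{-1})\pi_{n-1}+q^{-1}(1-q^{1-n})\pi_{n-2}.
\]
Starting from $\pi_0=1$ and $\pi_1=1-q^{-1}$, we get $\pi_2=\pi_1$ and $\pi_3=\pi_4=(1-q^{-1})(1-q^{-3})$. Since $\sum_{\lambda\neq0}\psi(\lambda)=-1$, the same conditioning for $n=5$ gives
\[
\widehat\nu(\theta_\Lambda)=q^{-1}\big((1-q^{-4})\pi_3-\pi_4\big)=-q^{-5}\pi_3.\qquad\Box
\]

\section{Proofs of Lemmas~\ref{lm:pillars} and~\ref{lm:cover}}\label{app:B}

\noindent
{\bf Proof of Lemma~\ref{lm:pillars}.}
All implied constants in this proof depend only on $k$. Let $2\lambda$ be the squared distance within $P$, so that $\lambda\in\{k-1,k\}$. Move the centroid of $P$ to the origin. The Gramian matrix of $P$ is then $\lambda(I-J/K)$, where $J$ is the all-ones matrix. So $\sum_{p\in P}pp^\top$ is $\lambda$ times the orthogonal projection onto the span of $P$.

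Suppose $x\in X\setminus P$ is near to exactly $n$ points of $P$. Averaging $\|x-p\|^2$ over $P$ gives
\begin{equation}\label{eq:norm}
\|x\|^2=2k-\frac{2n}{K}-\lambda\Big(1-\frac1K\Big)~\leq~2k.
\end{equation}
It follows that $\ip{x}{p}=1-n/K$ if $p$ is near to $x$, and $\ip{x}{p}=-n/K$ otherwise. The projection of $x$ onto the span of $P$ therefore has squared norm $n(K-n)/(\lambda K)$. This is at most $2k$, so $\min(n,K-n)\leq4k^2$. By (\ref{eq:norm}),
\[
\|x\|^2=\begin{cases}2k-\lambda+O(1/K),&x\text{ detached},\\2k-\lambda-2+O(1/K),&x\text{ attached}.\end{cases}
\]

We use the following observation for $\kappa\in\{k-1,k\}$ and $j=\kappa^2+1$. Suppose that, up to errors $O(1/K)$, vectors $y_0,\ldots,y_j$ satisfy three conditions:
\begin{itemize}
\item all of them have squared norm $\kappa$;
\item the products $\ip{y_0}{y_i}$ for $i\geq1$ are all $1$ or all $-1$;
\item all other inner products are nonpositive.
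\end{itemize}
Cauchy--Schwarz for $y_0$ and $y_1+\cdots+y_j$ gives $j^2\leq j\kappa^2+O(1/K)$. This is false for large $K$, so no such vectors exist.

(1) Here $\lambda=k-1$. Up to $O(1/K)$, attached points have squared norm $k-1$, and two of them have inner product $0$ if near and $-1$ if far. Apply the observation with $\kappa=k-1$.

(2) Here $\lambda=k$. Up to $O(1/K)$, attached points have squared norm $k-2$ and pairwise inner products at most $-1$. A sum of $k$ of them would have squared norm at most $-k+O(1/K)$, which is impossible. Up to $O(1/K)$, detached points have squared norm $k$, and two of them have inner product $1$ if near and $0$ if far. Apply the observation with $\kappa=k$. $\Box$

\bigskip
\noindent
{\bf Proof of Lemma~\ref{lm:cover}.}
Take $K>4k^2K_0$ large enough for Lemma~\ref{lm:pillars}. Choose near $K$-bases $P_1,P_2,\ldots$ in $Y$ for as long as possible, so that every point of $P_j$ is detached from all earlier bases.

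Suppose that we reach $P_{K_0}$. Then we can pick one point from each of $P_{K_0},P_{K_0-1},\ldots,P_1$ in turn, each far from those already picked. Indeed, each picked point excludes at most $4k^2$ points of the current base. This gives $K_0$ pairwise far points, contrary to the hypothesis. So the process stops with fewer than $K_0$ bases.

By Lemma~\ref{lm:pillars}~(1) and greedy colouring, the points attached to one base split into at most $(k-1)^2+1$ sets of pairwise near points. The base itself is one more such set. The remaining points of $Y$ are detached from all the bases. They include neither $K$ pairwise near points nor $K_0$ pairwise far points, so Ramsey's theorem bounds their number in terms of $k$ and $K_0$. We take them as singletons. $\Box$

\end{appendices}

\end{document}
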